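\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\trg}{{\normalfont(}$\bigtriangleup${\normalfont)}\xspace}
\newcommand{\ctrg}{{\normalfont(}$\therefore${\normalfont)}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}{Example}
\newdefinition{notation}{Notation}

\begin{document}
\begin{frontmatter}

\title{A sharp bound on the independence number of IH-homogeneous graphs and the classification of IE-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an IH-homogeneous graph with finite star number $\sigma\geq2$ has independence number at most $2\sigma-1$, and that HH-homogeneous graphs attain this bound for every such $\sigma$. We deduce that a countably infinite graph is IE-homogeneous if and only if it is ultrahomogeneous or bimorphism-equivalent to the Rado graph.
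\end{abstract}

\end{frontmatter}

\section{Introduction}

A graph is \emph{ultrahomogeneous} when each isomorphism between two of its finite induced subgraphs is the restriction of an automorphism. Cameron and Ne\v{s}et\v{r}il \cite{CN} began the study of the corresponding property for homomorphisms, and Lockett and Truss \cite{LT} allowed the finite map and its extension to be of different kinds. In their terminology, $G$ is \emph{XY-homogeneous} if every map of kind X between finite induced subgraphs extends to a map $G\to G$ of kind Y. The letter X is one of H (homomorphism), M (injective homomorphism) and I (embedding). The letter Y is one of these three, or else E (surjective homomorphism), B (bijective homomorphism) or A (automorphism). This gives eighteen \emph{morphism-extension classes}. The largest is IH, and IA consists of the ultrahomogeneous graphs.

Lachlan and Woodrow \cite{LW} listed the countably infinite ultrahomogeneous graphs up to isomorphism, and one would like similar lists for the other classes. Coleman, Evans and Gray \cite{CEG} showed that MB already contains $2^{\aleph_0}$ isomorphism types of countable graphs. They proposed working up to \emph{bimorphism-equivalence}, which identifies two graphs when there are bijective homomorphisms between them in both directions. Aranda and Hartman \cite[Theorem 26]{AH} answered their question by showing that the countably infinite MB-homogeneous graphs fall into five such equivalence classes. Aranda then extended this classification by proving $\mathrm{IB}=\mathrm{IA}\cup\mathrm{MB}$ \cite{AIB}, and he proved $\mathrm{ME}=\mathrm{HE}$ in his study of the inclusions among the classes \cite{Aposet}. The classes IA, MB, IB, ME and HE are all contained in IE, for which we know of no earlier classification.

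The argument in \cite{AH} rests on a comparison between the independence number $\alpha(G)$ and the \emph{star number} $\sigma(G)$, the largest number of leaves of an induced star. Theorem 20 of that paper states that a countably infinite connected HH-homogeneous graph with $2\leq\sigma(G)<\infty$ satisfies
\begin{equation}\label{eq:old}
\alpha(G)\leq 2\sigma(G)+\left\lceil\sigma(G)/2\right\rceil-2.
\end{equation}
One of the graphs of Rusinov and Schweitzer \cite{RS} gives equality when $\sigma(G)=2$. As far as we are aware, (\ref{eq:old}) has not been improved since.

Our first result, Theorem \ref{thm:bound}, replaces (\ref{eq:old}) by
\[
\alpha(G)\leq2\sigma(G)-1,
\]
which is stronger whenever $\sigma(G)\geq3$. The hypothesis is also weaker: the bound holds for all IH-homogeneous graphs with $2\leq\sigma(G)<\infty$, of any cardinality. For each such value of the star number, it is attained by $2^{\aleph_0}$ pairwise inequivalent countable connected HH-homogeneous graphs (Proposition \ref{prop:sharp}).

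The passage from HH to IH leads to our main result, Theorem \ref{thm:main}, which classifies the countably infinite IE-homogeneous graphs. It shows that $\mathrm{IE}=\mathrm{IA}\cup\mathrm{MB}$, so Aranda's theorem remains true when the extensions are not required to be injective. Among the eighteen classes, this is as far as a countable list can go: each of them either lies inside IE or contains $2^{\aleph_0}$ pairwise inequivalent graphs (Corollary \ref{cor:dichotomy}). A sufficient condition for IE-homogeneity stated without proof in the arXiv version of \cite{Aposet} is incompatible with our classification. We give a direct counterexample to that statement in Example \ref{ex:pentagon}.

Section \ref{sec:alpha} contains the bound and the extremal graphs, and Section \ref{sec:IE} contains the classification.

\section{The independence number of IH-homogeneous graphs}\label{sec:alpha}

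Our graphs are undirected and loopless, and $\sim$ denotes adjacency. A \emph{nonedge} is a pair of distinct nonadjacent vertices. A set of vertices is identified with the subgraph it induces, and $\overline G$ is the complement of $G$. Apart from the last item, the following terminology is that of \cite{AH}.

\begin{definition}
Let $G$ be a graph and let $X\subseteq G$ be finite.
\begin{enumerate}
\item A \emph{cone} over $X$ is a vertex adjacent to all vertices of $X$. We write $N(X)$ for the set of cones over $X$, and $N(v)$ for $N(\{v\})$. A \emph{co-cone} over $X$ is a cone over $X$ in $\overline G$. Cones and co-cones over $X$ necessarily lie outside $X$.
\item Property \trg says that all finite subsets of $G$ have cones, and property \ctrg says that they all have co-cones.
\item The \emph{independence number} $\alpha(G)\in\mathbb N\cup\{\infty\}$ is the supremum of the sizes of the finite independent subsets of $G$. The \emph{star number} is $\sigma(G)=\sup_{v\in G}\alpha(N(v))$.
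\item $G$ is \emph{cone-uniform} if, whenever two finite subsets of $G$ are isomorphic and one of them has a cone, so does the other.
\end{enumerate}
\end{definition}

An endomorphism $F$ takes a cone over $X$ to a cone over $F[X]$. Hence IH-homogeneous graphs are cone-uniform. Cone-uniformity is the first of the two conditions by which \cite[Proposition 5]{AH} characterises countable HH-homogeneous graphs, and it is the only form of homogeneity used in the proof of the bound.

\begin{notation}
In Lemmas \ref{lem:force}--\ref{lem:noclique}, $G$ is a cone-uniform graph with finite star number $m\geq2$, and $I\subseteq G$ is an independent set of size $2m$. We will eventually show that this situation is impossible.
\end{notation}

Some independent set of size $m$ has a cone, so all of them do. No independent set of size $m+1$ has a cone. Thus, for each $m$-subset $S$ of $I$, the set $N(S)$ is nonempty and disjoint from $I$, and
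\begin{equation}\label{eq:address}
N(v)\cap I=S\qquad\text{for all }v\in N(S).
\end{equation}
In particular, the sets $N(S)$ for distinct $m$-subsets $S$ of $I$ are disjoint.

Locating vertices by their neighbours in a fixed independent set is the method of Aranda and Hartman. Lemma \ref{lem:force}(1) and Lemma \ref{lem:neighbour} are versions of their Lemma 19 and Claim 13, which we reprove under the present hypotheses.

\begin{lemma}\label{lem:force}
Let $S$ be an $m$-subset of $I$ and let $v\in N(S)$.
\begin{enumerate}
\item Every vertex of $N(v)\setminus I$ has a neighbour in $S$.
\item For each $s\in S$, the vertices of $N(v)\setminus I$ that have no neighbour in $S\setminus\{s\}$ form a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ violates (1), then $S\cup\{x\}$ is an independent subset of $N(v)$ of size $m+1$. If a nonedge $\{x,y\}$ violates (2), then $(S\setminus\{s\})\cup\{x,y\}$ is such a subset. Both contradict $\sigma(G)=m$.
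\end{proof}

\begin{lemma}\label{lem:neighbour}
Let $S$ and $T$ be $m$-subsets of $I$ with exactly one common element. Then $N(v)\cap N(T)\neq\varnothing$ for each $v\in N(S)$.
\end{lemma}
\begin{proof}
Let $S\cap T=\{s\}$ and $T'=T\setminus\{s\}$. By (\ref{eq:address}), $T'\cup\{v\}$ is an independent set of size $m$, so it has a cone $z$. Since $T'\neq\varnothing$, we have $z\notin I$, and Lemma \ref{lem:force}(1) gives a neighbour $s'\in S$ of $z$. Therefore $z$ is a cone over $T'\cup\{s',v\}$, which consists of one edge and $m-1$ isolated vertices. The set $T'\cup\{s,v\}=T\cup\{v\}$ has the same isomorphism type, so it too has a cone.
\end{proof}

\begin{notation}
Fix a partition $I=D\cup J$ with $|D|=m-1$ and $J=\{a_0,\ldots,a_m\}$. For $0\leq i\leq m$ put
\[
P_i=N(D\cup\{a_i\}),\qquad W_i=N(J\setminus\{a_i\}),
\]
and let $W=W_0\cup\dots\cup W_m$. By (\ref{eq:address}), there are no edges between $W$ and $D$.
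\end{notation}

\begin{lemma}\label{lem:line}
If $p\in P_j$, then $N(p)\cap W$ is a clique that meets $W_i$ for every $i\neq j$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:force}(2), with $S=D\cup\{a_j\}$ and $s=a_j$, shows that this set is a clique. For $i\neq j$ we have $(D\cup\{a_j\})\cap(J\setminus\{a_i\})=\{a_j\}$, so Lemma \ref{lem:neighbour} gives a neighbour of $p$ in $W_i$.
\end{proof}

The proof of (\ref{eq:old}) in \cite{AH} ends by exhibiting two copies of a triangle with $m-1$ isolated vertices, only one of which has a cone. The next lemma uses the same idea with a clique of size $m+1$.

\begin{lemma}\label{lem:noclique}
No clique of $G$ meets all of $W_0,\ldots,W_m$.
\end{lemma}
\begin{proof}
Take $p\in P_0$. By Lemma \ref{lem:line}, there are pairwise adjacent neighbours $w_i\in W_i$ of $p$ for $1\leq i\leq m$. All of them are adjacent to $a_0$. Thus $p$ is a cone over $\{a_0,w_1,\ldots,w_m\}\cup D$, which consists of a clique of size $m+1$ and $m-1$ isolated vertices.

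Suppose that $\{c_0,\ldots,c_m\}$ is a clique with $c_i\in W_i$. Then $\{c_0,\ldots,c_m\}\cup D$ is isomorphic to the set above, so it has a cone $z$. As $D\neq\varnothing$, we have $z\notin I$. Applying Lemma \ref{lem:force}(1) to $c_i$, we see that $z$ has a neighbour in $J\setminus\{a_i\}$ for every $i$. Hence $z$ has at least two neighbours in $J$. Together with $D$, these give $m+1$ neighbours in $I$, a contradiction.
\end{proof}

It remains to build a clique of the forbidden kind. In \cite{AH}, the required edges are obtained by extending maps that send nonedges to edges. Such extensions are not available here, so we force the edges by means of Lemma \ref{lem:line}.

\begin{theorem}\label{thm:bound}
Let $G$ be a cone-uniform graph of any cardinality, for instance an IH-homogeneous graph. If $2\leq\sigma(G)<\infty$, then $\alpha(G)\leq2\sigma(G)-1$.
\end{theorem}
\begin{proof}
Put $m=\sigma(G)$, suppose that $G$ has an independent set $I$ of size $2m$, and use the notation above. Choose $p_0\in P_0$. By Lemma \ref{lem:line}, $N(p_0)$ contains a clique $C=\{w_1,\ldots,w_m\}$ with $w_i\in W_i$.

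The set $C'=\{a_1,w_2,\ldots,w_m\}$ is also a clique of size $m$, and neither $C$ nor $C'$ sends an edge to $D$. So $C\cup D$ and $C'\cup D$ are isomorphic. The first has the cone $p_0$, and therefore the second has a cone $p_1$. Observe that $p_1\in P_1$ and that $p_1$ is adjacent to $w_2,\ldots,w_m$.

Now consider
\[
X=(J\setminus\{a_2\})\cup\{w_1,p_1\},\qquad Y=(J\setminus\{a_0\})\cup\{w_1,p_1\}.
\]
By (\ref{eq:address}), $w_1$ is adjacent to both $a_0$ and $a_2$, while $p_1$ is adjacent to neither. Hence the map $X\to Y$ that sends $a_0$ to $a_2$ and fixes the other vertices is an isomorphism. Since $w_2$ is a cone over $X$, there is a cone $w_0$ over $Y$.

We have $w_0\in W_0$ and $w_0\sim w_1$. Moreover, $w_0,w_2,\ldots,w_m$ all lie in $N(p_1)\cap W$, which is a clique by Lemma \ref{lem:line}. So $\{w_0,w_1,\ldots,w_m\}$ is a clique, contrary to Lemma \ref{lem:noclique}.
\end{proof}

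To see that the bound is sharp, we generalise the graphs of Rusinov and Schweitzer \cite{RS}. Theirs correspond to taking $n=m+1$ below and making the vertices outside $A$ a clique. Cycle lengths were also used to distinguish uncountably many graphs in \cite{CEG}.

\begin{example}\label{ex:sharp}
Fix integers $2\leq m<n\leq2m-1$ and a set $A$ of size $n$. For an infinite set $L\subseteq\{2,3,\ldots\}$, let $Z_L$ be a disjoint union of cycles, one of length $2\ell$ for each $\ell\in L$. Label each $z\in Z_L$ with an $m$-subset $S_z$ of $A$, so that two distinct labels alternate around each cycle and every $m$-subset of $A$ is used infinitely often. Define a graph $G_L$ on the disjoint union of $A$ and $Z_L$ as follows:
\begin{enumerate}
\item $A$ is independent;
\item two distinct vertices of $Z_L$ are adjacent in $G_L$ unless they are consecutive on a cycle;
\item $z\in Z_L$ is adjacent to $a\in A$ exactly when $a\in S_z$.
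\end{enumerate}
\end{example}

\begin{proposition}\label{prop:sharp}
The graph $G_L$ is connected, HH-homogeneous and MM-homogeneous, with $\sigma(G_L)=m$ and $\alpha(G_L)=n$. If $L\neq L'$, then $G_L$ and $G_{L'}$ are not bimorphism-equivalent.
\end{proposition}
\begin{proof}
The cycles have length at least four, so an independent set of $G_L$ has at most two vertices in $Z_L$. If it has exactly one, its size is at most $1+(n-m)\leq m$. If it has two, their labels differ, and its size is at most $2+(n-m-1)\leq m$. Thus every independent set of size greater than $m$ lies in $A$, and $\alpha(G_L)=n$.

Let $X\subseteq G_L$ be finite. If $\alpha(X)>m$, then $|X\cap A|>m$, and $X$ has no cone. If $\alpha(X)\leq m$, choose an $m$-subset $S$ of $A$ containing $X\cap A$. All but finitely many of the vertices labelled $S$ are cones over $X$, so $X$ has infinitely many cones. It follows that $\sigma(G_L)=m$. As $m\geq2$, any two vertices have a common neighbour, and $G_L$ is connected.

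Let $f$ be a homomorphism from a finite $B\subseteq G_L$ into $G_L$, let $x\notin B$, and put $X=N(x)\cap B$. Choosing one preimage in $X$ for each vertex of an independent subset of $f[X]$ produces an independent set. Therefore $\alpha(f[X])\leq\alpha(X)\leq m$, and we may extend $f$ by sending $x$ to a cone over $f[X]$ outside $f[B]$. Repeating this along an enumeration of $G_L$ gives an endomorphism, which is injective if $f$ is. This proves both homogeneity statements.

Finally, the inverse of a bijective homomorphism $G_L\to G_{L'}$ is a bijective homomorphism $g\colon\overline{G_{L'}}\to\overline{G_L}$. In each complement, $A$ is the set of vertices of infinite degree. So $g$ maps $A$ into, and hence onto, $A$. It therefore restricts to an injective homomorphism between the unions of cycles $Z_{L'}\to Z_L$, which forces $L'\subseteq L$. By symmetry, bimorphism-equivalence implies $L=L'$.
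\end{proof}

\begin{corollary}
Let $m\geq2$ be an integer. There is a countably infinite connected HH-homogeneous graph with star number $m$ and independence number $n$ if and only if $m\leq n\leq2m-1$. The same holds for IH-homogeneous graphs.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{thm:bound} and the trivial inequality $\sigma\leq\alpha$. Proposition \ref{prop:sharp} covers $n>m$. For $n=m$, take the complete multipartite graph with $\aleph_0$ parts of size $m$. It satisfies \trg, so every finite homomorphism can be extended one vertex at a time.
\end{proof}

The following consequence is the one needed in the next section.

\begin{corollary}\label{cor:infinite}
Let $G$ be a countable IH-homogeneous graph with $\alpha(G)=\infty$. If $G$ is not ultrahomogeneous, then every finite independent subset of $G$ has a cone.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:bound}, either $\sigma(G)\leq1$ or $\sigma(G)=\infty$. In the first case $G$ has no induced path on three vertices, so its components are cliques. An endomorphism that takes a vertex of one component into another component maps the first injectively into the second. By IH-homogeneity, all components then have the same size, and $G$ is ultrahomogeneous. Hence $\sigma(G)=\infty$, and cone-uniformity gives the conclusion.
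\end{proof}

\section{IE-homogeneous graphs}\label{sec:IE}

We write $\mathcal R$ for the Rado graph, $\mathcal H_n$ for the countable universal ultrahomogeneous $K_n$-free graph, and $I_k[K_l]$ for the disjoint union of $k$ cliques of size $l$. We use two results from the literature.

\begin{theorem}[Lachlan and Woodrow \cite{LW}]\label{thm:LW}
Up to isomorphism and complementation, the countably infinite ultrahomogeneous graphs are $\mathcal R$, the graphs $\mathcal H_n$ with $n\geq3$, and the graphs $I_k[K_l]$ with $1\leq k,l\leq\omega$ and $\max\{k,l\}=\omega$.
\end{theorem}

\begin{theorem}[Coleman, Evans and Gray {\cite[Section 3]{CEG}}]\label{thm:CEG}
A countable graph with \trg and \ctrg is MB-homogeneous and bimorphism-equivalent to $\mathcal R$.
\end{theorem}

Conversely, a graph $G$ that is bimorphism-equivalent to $\mathcal R$ has both properties. Cones can be pushed forward along a bijective homomorphism $\mathcal R\to G$, and co-cones can be pulled back along a bijective homomorphism $G\to\mathcal R$.

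Our plan follows Aranda's treatment of IB-homogeneous graphs \cite{AIB}, where the cases are divided according to whether some bimorphism sends a nonedge to an edge. Lemmas \ref{lem:nonedge} and \ref{lem:move} adapt two of his steps. His argument uses injectivity to exchange $G$ with $\overline G$ and to produce large cliques. A surjective endomorphism may collapse a large set onto a small clique, and Corollary \ref{cor:infinite} is what lets us get past this obstacle.

We call a surjective endomorphism $F$ of $G$ an \emph{epimorphism}. A \emph{section} of $F$ is a map $s\colon G\to G$ with $F\circ s=\mathrm{id}$. Any choice of preimages for some of the vertices can be completed to a section. Every section is injective and satisfies
\begin{equation}\label{eq:section}
s(x)\sim s(y)\ \Longrightarrow\ x\sim y,
\end{equation}
so it is an endomorphism of $\overline G$. The next lemma is the analogue for IE of an observation of Rusinov and Schweitzer \cite{RS} about ME.

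\begin{lemma}\label{lem:section}
If $G$ is IE-homogeneous, then every isomorphism between finite subsets of $G$ extends to a section of an epimorphism. In particular, $\overline G$ is IH-homogeneous.
\end{lemma}
\begin{proof}
Given such an isomorphism $f\colon A\to B$, extend $f^{-1}$ to an epimorphism $F$. Then $F(f(a))=a$ for all $a\in A$, so $f$ extends to a section of $F$. The second statement follows because $G$ and $\overline G$ have the same finite partial isomorphisms.
\end{proof}

\begin{lemma}\label{lem:nonedge}
Let $G$ be countable and IE-homogeneous, but not ultrahomogeneous. Then $G$ has both edges and nonedges. For every nonedge $\{a,b\}$ and every edge $\{x,y\}$, there is an epimorphism with $a\mapsto x$ and $b\mapsto y$.
\end{lemma}
\begin{proof}
Suppose that no epimorphism sends a nonedge to an edge. Then every section also satisfies the converse of (\ref{eq:section}), and is an embedding. By Lemma \ref{lem:section}, any finite partial isomorphism can be extended to one with a prescribed extra vertex in its domain. The same applies to its inverse, so a back-and-forth construction shows that $G$ is ultrahomogeneous, a contradiction.

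Hence some epimorphism $F$ sends a nonedge $\{a',b'\}$ to an edge. By IE-homogeneity there are epimorphisms $F_1$ taking $(a,b)$ to $(a',b')$ and $F_2$ taking $(F(a'),F(b'))$ to $(x,y)$. The map $F_2\circ F\circ F_1$ is as required.
\end{proof}

\begin{lemma}\label{lem:move}
Let $G$ be as in Lemma \ref{lem:nonedge}, and let $X\subseteq G$ be finite.
\begin{enumerate}
\item Some epimorphism maps an independent set of size $|X|$ onto $X$.
\item Some epimorphism maps $X$ onto a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we use induction on the number of edges in $X$. If there are none, take the identity. Otherwise, let $\{x,y\}$ be an edge of $X$, and choose a nonedge $\{a,b\}$ of $G$ and an epimorphism $F$ with $F(a)=x$ and $F(b)=y$. Let $s$ be a section of $F$ with $s(x)=a$ and $s(y)=b$. The set $s[X]$ has the same size as $X$, and by (\ref{eq:section}) it has fewer edges. Apply the induction hypothesis to $s[X]$ and compose with $F$.

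For (2), we use induction on the number of nonedges in $X$, starting again with the identity. If $\{a,b\}$ is a nonedge of $X$, choose an epimorphism $F$ that sends it to an edge. Every nonedge of $F[X]$ is the image of a nonedge of $X$ other than $\{a,b\}$. So $F[X]$ has fewer nonedges than $X$, and we compose $F$ with the epimorphism that the induction hypothesis provides for $F[X]$.
\end{proof}

\begin{theorem}\label{thm:main}
A countably infinite graph $G$ is IE-homogeneous if and only if one of the following holds:
\begin{enumerate}
\item $G$ or $\overline G$ is isomorphic to $I_k[K_l]$, where $1\leq k,l\leq\omega$ and $\max\{k,l\}=\omega$;
\item $G$ or $\overline G$ is isomorphic to $\mathcal H_n$ for some $n\geq3$;
\item $G$ is bimorphism-equivalent to $\mathcal R$.
\end{enumerate}
Consequently, $\mathrm{IE}=\mathrm{IB}=\mathrm{IA}\cup\mathrm{MB}$ for countably infinite graphs.
\end{theorem}
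\begin{proof}
The graphs in (1) and (2) are ultrahomogeneous. Those in (3) are MB-homogeneous, by Theorem \ref{thm:CEG} and the paragraph after it. Since $\mathrm{IA}\cup\mathrm{MB}\subseteq\mathrm{IB}\subseteq\mathrm{IE}$, it only remains to show that every IE-homogeneous $G$ is on the list. By Theorem \ref{thm:LW}, we may assume that $G$ is not ultrahomogeneous.

As $G$ is infinite, Lemma \ref{lem:move}(1) gives $\alpha(G)=\infty$. By Corollary \ref{cor:infinite}, every finite independent set has a cone. By Lemma \ref{lem:move}(1) again, every finite set is the image of such a set under an endomorphism, and so has a cone. Thus $G$ satisfies \trg.

Taking cones repeatedly, we find arbitrarily large cliques in $G$, so $\alpha(\overline G)=\infty$. The graph $\overline G$ is IH-homogeneous by Lemma \ref{lem:section}, and it is not ultrahomogeneous. Corollary \ref{cor:infinite}, applied to $\overline G$, shows that every finite clique of $G$ has a co-cone.

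Now let $X\subseteq G$ be finite. By Lemma \ref{lem:move}(2), there is an epimorphism $F$ such that $F[X]$ is a clique. Let $d$ be a co-cone over $F[X]$, and choose $d'$ with $F(d')=d$. Then $d'\notin X$ because $d\notin F[X]$, and $d'$ has no neighbour in $X$ because $F$ preserves edges. Thus $G$ satisfies \ctrg, and (3) follows from Theorem \ref{thm:CEG}.
\end{proof}

\begin{remark}
Every epimorphism of a finite graph is an automorphism, so the finite IE-homogeneous graphs are just the finite ultrahomogeneous graphs. The classification of MB-homogeneous graphs in \cite{AH} is recovered from Theorem \ref{thm:main} and the list of the five ultrahomogeneous MB-homogeneous graphs in \cite[Theorem 4.11]{CEG}.
\end{remark}

\begin{corollary}\label{cor:dichotomy}
Consider countably infinite graphs up to bimorphism-equivalence. Each of the classes IH, IM, MH, MM and HH has $2^{\aleph_0}$ members. The other thirteen morphism-extension classes are contained in IE and have at most countably many members.
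\end{corollary}
\begin{proof}
The five classes named contain the graphs $G_L$ of Proposition \ref{prop:sharp}, and there are only $2^{\aleph_0}$ countable graphs up to isomorphism. If Y is A, B or E, then $\mathrm{XY}\subseteq\mathrm{IE}$ by definition. Next, $\mathrm{XI}\subseteq\mathrm{II}=\mathrm{IA}$ by the back-and-forth argument in Lemma \ref{lem:nonedge}. Finally, an HM-homogeneous graph is complete, since a map collapsing a nonedge has no injective extension. Countability follows from Theorem \ref{thm:main}.
\end{proof}

In view of Lemma \ref{lem:section}, one might hope that the list in Theorem \ref{thm:main} covers all countably infinite $G$ for which both $G$ and $\overline G$ are IH-homogeneous. This fails even if both are IM-homogeneous.

\begin{example}\label{ex:pentagon}
Start with a $5$-cycle $C$ and add vertices $v_0,v_1,\ldots$ in turn. Each new vertex is joined either to none of the vertices already present, or to all of them except one vertex of $C$. Use each of these six options infinitely often, and call the result $G$. Then $G$ satisfies \ctrg, so $\overline G$ satisfies \trg and is IM-homogeneous. A finite subset of $G$ has no cone if it contains $C$, and has infinitely many cones otherwise. Also, $C$ is the only induced $5$-cycle: in any other set of five vertices, the one added last has degree $0$ or at least $3$ within the set.

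To see that $G$ is IM-homogeneous, let $f$ be a finite partial isomorphism. We extend it one vertex at a time, always choosing unused images outside $C$. Let $g$ be the current injective homomorphism, with domain $B$, and let $x\notin B$. If $g[N(x)\cap B]$ contained $C$, then $C$ would lie in the image of $f$. The set $g^{-1}[C]=f^{-1}[C]$ would then be an induced $5$-cycle, hence equal to $C$, and $x$ would be a cone over $C$. This is impossible. So $g[N(x)\cap B]$ has infinitely many cones, and one of them is a suitable image for $x$.

However, $G$ is not IE-homogeneous. Let $F$ be an epimorphism with a section $s$. The set $s[C]$ has no cone, because $F$ would take such a cone to a cone over $C$. Hence $s[C]=C$, and $F[C]=C$. No epimorphism therefore sends a vertex of $C$ to $v_0$.
\end{example}

\begin{remark}
The last proposition of Section 4 in the arXiv version of \cite{Aposet}, whose proof is left to the reader, asserts that an IH-homogeneous graph is IE-homogeneous if it has the following property $(\dagger)$: for every surjective homomorphism $f\colon A\to B$ between finite subsets and every $b\notin B$, there is $a\notin A$ such that $f\cup\{(a,b)\}$ is a homomorphism. Property \ctrg implies $(\dagger)$, as one can take $a$ to be a co-cone over $A$. Example \ref{ex:pentagon} therefore disproves that assertion, independently of Theorem \ref{thm:main}. None of our proofs relies on \cite{Aposet}.
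\end{remark}

\begin{thebibliography}{9}

\bibitem{AIB}
A.~Aranda, IB-homogeneous graphs, arXiv:1909.02920.

\bibitem{Aposet}
A.~Aranda, The poset of morphism-extension classes of countable graphs, Math. Slovaca (2022), doi:10.1515/ms-2022-0036; arXiv:2002.07099.

\bibitem{AH}
A.~Aranda, D.~Hartman, The independence number of HH-homogeneous graphs and a classification of MB-homogeneous graphs, European J. Combin. 85 (2020) 103063; arXiv:1902.03126.

\bibitem{CN}
P.~J.~Cameron, J.~Ne\v{s}et\v{r}il, Homomorphism-homogeneous relational structures, Combin. Probab. Comput. 15 (2006) 91--103.

\bibitem{CEG}
T.~D.~H.~Coleman, D.~M.~Evans, R.~D.~Gray, Permutation monoids and MB-homogeneity for graphs and relational structures, European J. Combin. 78 (2019) 163--189; arXiv:1802.04166.

\bibitem{LW}
A.~H.~Lachlan, R.~E.~Woodrow, Countable ultrahomogeneous undirected graphs, Trans. Amer. Math. Soc. 262 (1980) 51--94.

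\bibitem{LT}
D.~C.~Lockett, J.~K.~Truss, Some more notions of homomorphism-homogeneity, Discrete Math. 336 (2014) 69--79.

\bibitem{RS}
M.~Rusinov, P.~Schweitzer, Homomorphism-homogeneous graphs, J. Graph Theory 65 (2010) 253--262.

\end{thebibliography}

\end{document}
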